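\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}

\begin{document}
\title{Among Linear MDS Codes, Only Reed--Solomon Codes Achieve the Capacity of $X$-secure $T$-private Information Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which storage codes achieve the asymptotic capacity of $X$-secure $T$-private information retrieval. Each of $K$ messages is stored on $N$ servers with a linear $[N,K_c+X]$ MDS code, $U$ servers are unresponsive, and up to $B$ are Byzantine. Jia and Jafar achieved the rate $1-(K_c+X+T+2B-1)/(N-U)$ with generalized Reed--Solomon (GRS) storage. Suppose that this rate is positive, $T\geq2$ and $N>K_c+X+T$. We prove that it is the asymptotic $(K\to\infty)$ capacity of a given storage code \emph{if and only if the code is a GRS code}. Every other linear MDS code falls short by an explicit amount that does not depend on the field. The converse allows nonlinear answers and arbitrary message sizes. It evaluates the servers' answer functions on several correlated virtual databases, and shows that with non-GRS storage, optimal interference alignment forces $T$-private queries to behave like $(T+1)$-private queries. Finally, for linear schemes we show that random MDS codes can lose a constant fraction of the capacity as $N\to\infty$.
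\end{abstract}

\section{Introduction}
Private information retrieval (PIR) \cite{Chor} lets a user download one of $K$ messages from $N$ servers while hiding its index. The capacity of PIR is the largest possible ratio of message size to download. When the data is erasure coded, the storage code is often chosen for other reasons, before any retrieval scheme is designed. It is then important to know whether the capacity depends only on the parameters of the code, or also on its algebraic structure.

As $K\to\infty$, the capacity with replicated storage tends to $1-1/N$ \cite{SJ}, and to $1-T/N$ if any $T$ servers may collude \cite{SJT}. With $X$-secure storage it tends to $1-(X+T)/N$ \cite{JSJ}. With $[N,K_c]$ MDS coded storage and no collusion it tends to $1-K_c/N$, for every linear MDS code \cite{BU}. For MDS coded storage with collusion (MDS-TPIR), Freij-Hollanti et al.\ \cite{FGHK} achieved the rate $1-(K_c+T-1)/N$. Tajeddine et al.\ \cite{TGKFH} added unresponsive and Byzantine servers. Jia and Jafar \cite{JJ} added $X$-security, and for the resulting problem, U-B-MDS-XSTPIR, they achieved
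\begin{equation}\label{eq:Rstar}
R^*=1-\frac{K_c+X+T+2B-1}{N-U}.
\end{equation}
These three rates were conjectured to be asymptotically optimal. Matching converses have been given for restricted classes of linear schemes with $X=0$ \cite{HFLH,SZ}.

All three schemes use GRS storage. For an arbitrary MDS code, the known asymptotic MDS-TPIR rates are lower in general. Examples are $1/(K_c+T)$ \cite{TGR} and $\binom{N-T}{K_c}/\binom{N}{K_c}$ \cite{ZG}. The recent two-message schemes of \cite{STXZ} also do better with GRS storage. The converses cited above depend only on the parameters, so they cannot tell whether this difference is real. The closest structural result is due to Mirandola and Z\'emor \cite{MZ}, who showed that, apart from special cases, only Reed--Solomon codes meet the Singleton bound for componentwise products. This explains why the star product construction of \cite{FGHK} needs GRS codes. It does not apply to general schemes, which may correlate the queries for different messages, let the message size grow with $K$, or use nonlinear answers. Indeed, Sun and Jafar \cite{SJM} disproved the conjecture of \cite{FGHK} for $K=2$ by going outside that construction.

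In this work we show that the difference is real. For $T\geq 2$ and $N>K_c+X+T$, GRS codes have asymptotic capacity $R^*$ and every other linear MDS code has strictly smaller asymptotic capacity. Thus the conjectured formula is correct for GRS storage and for no other linear MDS storage. For MDS-TPIR this yields a classification of the capacity-achieving linear MDS codes for all $N\geq K_c+T$. The upper bound $R^*$ is the easy part, and we prove it along the way in a quantitative form. The main contribution is the strict gap. Its proof applies the answer functions to auxiliary databases that are never stored, in the spirit of the copy arguments of \cite{ZY} and the pseudo-messages of \cite{Tian}. The linear dependencies among these databases make the entropy inequalities sensitive to the coefficients of the storage code. We also prove a much larger gap for linear schemes with random MDS storage.

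{\it Notations:} We write $[N]=\{1,\dots,N\}$ and $A_{\cS}=(A_n)_{n\in\cS}$. The componentwise product of vectors is denoted by $\star$. The $\star$ product of two subspaces is the span of the products of their elements. Entropies are in $q$-ary units.

\section{Problem Statement: U-B-MDS-XSTPIR with a Given Storage Code}
We use the model of \cite{JJ}, with the storage code fixed in advance. Let $K_c,T\geq1$ and define
\begin{equation}
k=K_c+X,\qquad s=k+T-1,\qquad M=N-U-2B,
\end{equation}
so that $R^*=(M-s)/(N-U)$. We assume throughout that $M>s$. Fix a linear MDS code $\cC\subset\F^N$ of dimension $k$.

The messages $W_1,\dots,W_K$ are independent and uniform on $\F^\ell$, where $\ell=mK_c$ and $m$ is arbitrary. Each message, together with its own $mX$ independent uniform noise symbols, is mapped bijectively to $m$ codewords of $\cC$. Server $n$ stores the $n^{th}$ coordinate of each codeword. Its storage is thus an element
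\begin{equation}
S_n\in\G\triangleq(\F^m)^K.
\end{equation}
For $\bu\in\G$, let $\bu[j]\in\F^m$ be its $j^{th}$ block. The total storage $S=S_{[N]}$ is uniform on $\cC\otimes\G$, the space of codewords with symbols in $\G$. The message $W_j$ is a function of $S[j]=(S_n[j])_{n\in[N]}$. The bijections may be chosen freely, subject to $X$-security,
\begin{equation}
I(S_{\mathcal X};W_{[K]})=0,\qquad |\mathcal X|=X.
\end{equation}

The desired index $\theta$ is uniform on $[K]$. The user generates queries $Q=Q_{[N]}$, with $(\theta,Q)$ independent of $S$. The $T$-privacy constraint is
\begin{equation}\label{eq:priv}
I(Q_{\cT};\theta)=0,\qquad |\cT|=T.
\end{equation}
The query $Q_n$ specifies an arbitrary function $f_n$ on $\G$, and the honest answer is $A_n=f_n(S_n)$. A scheme is \emph{linear} if every $f_n$ is $\F$-linear. A set $\mathcal U$ of $U$ servers does not respond, and up to $B$ others respond arbitrarily. In every case the user must recover $W_\theta$ without error from $\theta$, $Q$ and the responses.

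Let $d_n=H(A_n\mid Q_n)$, which is a lower bound on the expected download from server $n$. The rate is
\begin{equation}\label{eq:rate}
R=\frac{\ell}{\max_{|\mathcal U|=U}\sum_{n\notin\mathcal U}d_n}.
\end{equation}
The capacity $C_K(\cC)$ is the supremum of $R$ over all $m$, all encodings and all schemes. The asymptotic capacity is $C_\infty(\cC)=\limsup_{K\to\infty}C_K(\cC)$.

We call $\cC$ a \emph{GRS code} if, over some finite extension of $\F$, it spans the space
\begin{equation}\label{eq:grs}
\{(\nu_1p(\alpha_1),\dots,\nu_Np(\alpha_N)):\deg p<k\}
\end{equation}
for distinct $\alpha_n$ and nonzero $\nu_n$. This includes the doubly extended Reed--Solomon codes and all MDS codes with $k\leq2$.

\section{Result: The Capacity-Achieving Storage Codes}
For a set $\cI$ of $k$ servers, let $(g^i)_{i\in\cI}$ be the basis of $\cC$ that is systematic on $\cI$. That is, $g^i_i=1$ and $g^i_j=0$ for $j\in\cI\setminus\{i\}$. By the MDS property, every square submatrix of $(g^i_n)_{i\in\cI,n\notin\cI}$ is invertible. The following lemma is a variant of the Cauchy matrix criterion of Roth and Lempel \cite{RL}. It contains all that we need to know about non-GRS codes.

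\begin{lemma}\label{lem:cauchy}
Suppose that $\cC$ is not a GRS code, and let $\cV\subset[N]$ with $3\leq|\cV|\leq N-k$. Then there is a set $\cI$ of $k$ servers, disjoint from $\cV$, for which the matrix $(1/g^i_n)_{i\in\cI,n\in\cV}$ has rank at least $3$.
\end{lemma}
\begin{proof}
We have $k\geq3$. View the columns of a generator matrix as $N$ points of $\mathbb P^{k-1}$ over the algebraic closure of $\F$. They are in general position, and \eqref{eq:grs} holds exactly when they lie on a rational normal curve. We use two classical facts \cite[Lecture 1]{Harris}. First, the rational normal curves through the $k$ coordinate points are the curves $t\mapsto(1/l_1(t):\dots:1/l_k(t))$, where the $l_i$ are pairwise independent linear forms on $\mathbb P^1$. Second, $k+2$ points in general position lie on only one rational normal curve. (The second follows from the first in every characteristic, since taking reciprocals of the coordinates turns these curves into lines.)

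Suppose that the matrix has rank at most $2$ for every $\cI$. Its $2\times2$ minors are nonzero, because those of $(g^i_n)$ are. Hence $1/g^i_n=l_i(t_n)$ for some vectors $t_n$ of length $2$ and pairwise independent linear forms $l_i$. So the points of $\cI\cup\cV$ lie on a rational normal curve. If $\cI$ and $\cI'$ differ in one element, their curves share at least $k-1+|\cV|\geq k+2$ of the points, and therefore coincide. It follows that all $N$ points lie on one curve, a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\cC$ be a linear $[N,k]$ MDS code.
\begin{enumerate}
\item[(a)] We have $C_K(\cC)\leq R^*+\frac{kN}{(N-U)K}$. If $\cC$ is a GRS code, then $C_\infty(\cC)=R^*$.
\item[(b)] If $\cC$ is not a GRS code, $T\geq2$ and $N>k+T$, then
\begin{equation}\label{eq:main}
C_K(\cC)\leq R^*-\frac{1}{(N-U)(6kN+1)}+\frac{kN+5}{(N-U)K}.
\end{equation}
\end{enumerate}
In particular, for $T\geq2$ and $N>k+T$, we have $C_\infty(\cC)=R^*$ if and only if $\cC$ is a GRS code.
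\end{theorem}

Neither condition on the parameters can be dropped. When $X=U=B=0$, every linear MDS code achieves $R^*$ if $T=1$ \cite{BU} or if $N=K_c+T$ \cite{TGR}. This gives the following classification.

\begin{corollary}
For MDS-TPIR with $N\geq K_c+T$, a linear MDS code $\cC$ has asymptotic capacity $1-(K_c+T-1)/N$ if and only if $T=1$, or $N=K_c+T$, or $\cC$ is a GRS code.
\end{corollary}

For fixed $K_c\geq3$ and $T\geq2$, the gap in \eqref{eq:main} has order $N^{-2}$, and this order cannot be improved. To see this, let $X=U=B=0$, and append a generic column to a GRS code of length $N-1$ over a large field. The new code is MDS and not GRS. By ignoring the last server the user achieves $1-s/(N-1)$, which is only $s/(N(N-1))$ below $R^*$. Section \ref{sec:random} shows that typical codes can lose far more under linear schemes.

\section{Proof of Theorem \ref{thm:main}}
Achievability for GRS codes is due to Jia and Jafar \cite[Theorem 1]{JJ}. Their scheme has rate $R^*$ for every $K$. It works for any distinct $\alpha_1,\dots,\alpha_N$ in a field with at least $N+M-s$ elements. Each stored symbol has the form $(\beta-\alpha_n)^{-K_c}p(\alpha_n)$, where $\beta$ is a constant distinct from all the $\alpha_n$, and the $k$ coefficients of $p$ in powers of $\beta-\alpha$ are $K_c$ message symbols and $X$ noise symbols. After a rescaling that each server can undo, this is a word of \eqref{eq:grs}. Over a sufficiently large extension $\mathbb F_{q^e}$, such a word consists of $e$ codewords of $\cC$. Hence $C_K(\cC)\geq R^*$.

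It remains to prove the converses. We first describe the argument in an example, ignoring error terms. The formal proof begins in Section \ref{sec:general}.

\subsection{$X=0$, $T=2$, $K_c=3$, $N=6$}
Let $U=B=0$, so that $R^*=1/3$. Let $\cC$ be the hexacode over $\mathbb F_4=\{0,1,\omega,\omega^2\}$, for which
\begin{equation}
S_4=S_1+S_2+S_3,\qquad S_5=S_1+\omega S_2+\omega^2S_3,\qquad S_6=S_1+\omega^2S_2+\omega S_3.
\end{equation}
Suppose that $K$ is large and the rate is close to $1/3$. We will see that two properties follow.
\begin{enumerate}
\item[(i)] Given the $\theta^{th}$ block of the storage, any four answers nearly determine the other two.
\item[(ii)] If the answer functions of two servers are applied to a few random inputs, the outputs say almost nothing about the $\theta^{th}$ blocks of those inputs.
\end{enumerate}
These are properties of the functions $f_n$, so we may use them on any uniformly distributed database.

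Draw a uniform codeword $\bw\in\cC\otimes\G$ and independent uniform $x,y,z\in\G$. Call $f_n(\bw_n+v)$ the output of server $n$ on $v$. An observer knows $\theta,Q,\bw$. We give him the outputs of server $4$ on combinations of $y,z$, of server $5$ on combinations of $x,z$, and of server $6$ on combinations of $x,y$. Each of $x,y,z$ reaches only two servers, so by (ii) he learns nothing about their $\theta^{th}$ blocks. We also tell him the differences of these three blocks, which still leaves $x[\theta]$ unknown.

\begin{table}[h]
\[
\begin{array}{c|cccccc}
\hline
\text{Row}&\text{Server 1}&\text{Server 2}&\text{Server 3}&\text{Server 4}&\text{Server 5}&\text{Server 6}\\\hline
1&*&\boxed{\omega^2x+y+\omega z}&0&\omega^2(y+z)&\omega(x+z)&x+y\\
2&\boxed{x+y}&\omega^2x+y+\omega z&*&y+z&x+z&0\\
3&x+y&0&0&\boxed{x+y}&*&x+y\\\hline
4&\boxed{x+y}&0&0&x+y&*&x+y\\
5&0&\boxed{y}&0&y&*&\omega^2y\\
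6&x+y&y&0&\boxed{x}&*&x+\omega y\\\hline
\end{array}
\]
\caption{\small Each row is a codeword of the hexacode. The output on the boxed entry is deduced from the outputs on four other entries. The entry marked $*$ is not used.}\label{tab:hex}
\end{table}

Consider Table \ref{tab:hex}. In Rows 1--3 the coefficients of each entry sum to zero, so the observer knows the $\theta^{th}$ blocks. He applies (i) three times and obtains the output of server $4$ on $x+y$. Rows 4--6 then give the output of server $4$ on $x$. These rows appear to need unknown $\theta^{th}$ blocks. However, they start from outputs of servers $4$ and $6$ and end with an output of server $4$, so by (ii) the deduction holds without those blocks.

The observer now has outputs of \emph{three} servers on $x$, and he still knows nothing about $x[\theta]$. This is how a $3$-private scheme behaves. The same holds for every triple of servers, and it limits the rate to $1/6$, a contradiction. With the error terms included, we obtain $C_\infty(\cC)\leq 1/3-1/654$.

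\subsection{$U=B=0$, arbitrary $X,T,K_c,N$}\label{sec:general}
We will use correctness only in the form
\begin{equation}\label{eq:dec}
H(W_\theta\mid A_{\mathcal N},Q,\theta)=0\qquad\text{for all }\mathcal N\subset[N],\ |\mathcal N|=M.
\end{equation}
For $U=B=0$ we have $M=N$, and \eqref{eq:dec} is immediate. We keep the symbol $M$ so that the argument also applies in Section \ref{sec:UB}. Let
\begin{equation}
D=\sum_{n\in[N]}d_n,\qquad\delta=D/K.
\end{equation}

Let $\bw$ be uniform on $\cC\otimes\G$, and let $\bu_1,\dots,\bu_r$ be uniform on $\G$. These are independent of each other and of $(\theta,Q,S)$. For $v\in\F^r$ define
\begin{equation}
\bu(v)=\sum_iv_i\bu_i,\qquad\phi_n(v)=f_n(\bw_n+\bu(v)),\qquad\Theta=(\bu_1[\theta],\dots,\bu_r[\theta]).
\end{equation}
We call $\phi_n(v)$ a \emph{virtual answer} of server $n$. The argument of $f_n$ is uniform on $\G$, so $H(\phi_n(v)\mid Q_n)=d_n$. \emph{In the rest of this subsection, all entropies and mutual informations are conditioned on $(\theta,Q,\bw)$.} In particular, $\phi_n(0)$ is known.

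Our first lemma extends privacy to virtual answers.

\begin{lemma}\label{lem:priv}
Let $\Phi$ be a list of virtual answers $\phi_n(v)$, with at most $t$ from each server. Suppose that for every $i\in[r]$, those with $v_i\neq0$ come from at most $T$ servers. Then $I(\Theta;\Phi)\leq rt\delta$.
\end{lemma}
\begin{proof}
Write $\bu_{\neq i}$ for the list of all $\bu_j$ with $j\neq i$. By the chain rule and the independence of the $\bu_i$,
\begin{equation}\label{eq:chain}
I(\Theta;\Phi)\leq\sum_{i\in[r]}I(\bu_i[\theta];\Phi\mid\bu_{\neq i}).
\end{equation}
Fix $i$. Given $\bu_{\neq i}$, the only unknown part of $\Phi$ is the part $\Phi_{\cT}$ that comes from some set $\cT$ of $T$ servers. For a fixed value of $Q_{\cT}$, let $J_j(Q_{\cT})$ be the mutual information between $\bu_i[j]$ and $\Phi_{\cT}$ given $(\bu_{\neq i},\bw)$. By \eqref{eq:priv}, the $i^{th}$ term of \eqref{eq:chain} equals
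\begin{equation}
\frac1K\sum_{j\in[K]}\mathbb E[J_j(Q_{\cT})\mid\theta=j]=\frac1K\,\mathbb E\sum_{j\in[K]}J_j(Q_{\cT}).
\end{equation}
The blocks $\bu_i[j]$ are independent, so $\sum_jJ_j(Q_{\cT})$ is at most the entropy of $\Phi_{\cT}$ for that value of $Q_{\cT}$. The expectation of this entropy is at most $tD$.
\end{proof}

For $\gamma\in\F^N$ and $\cV\subset[N]$, take $r=1$ and define the \emph{leakage}
\begin{equation}
\lambda(\gamma,\cV)=I\big(\bu_1[\theta];(\phi_n(\gamma_n))_{n\in\cV}\big).
\end{equation}
Lemma \ref{lem:priv} gives
\begin{equation}\label{eq:leakT}
\lambda(\gamma,\cV)\leq\delta\qquad\text{if }|\cV|\leq T.
\end{equation}
Leakages bound the desired information contained in the real answers.

\begin{lemma}\label{lem:lines}
Let $\cI,\cP$ be disjoint sets of servers with $|\cI|=k$. Then
\begin{equation}
I(S[\theta];A_{\cI\cup\cP})\leq\sum_{i\in\cI}\lambda(g^i,\cP\cup\{i\}).
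\end{equation}
\end{lemma}
\begin{proof}
Take one $\bu_i$ for each $i\in\cI$. The codeword $\bw+\sum_ig^i\otimes\bu_i$ is uniform and independent of $(\theta,Q,\bw)$, so we may use it in place of $S$. Given $\bw$, its $\theta^{th}$ block and $\Theta$ determine each other. Inequality \eqref{eq:chain} holds for any list $\Phi$, so
\[
I(S[\theta];A_{\cI\cup\cP})\leq\sum_{i\in\cI}I(\bu_i[\theta];A_{\cI\cup\cP}\mid\bu_{\neq i}).
\]
In the $i^{th}$ term the storage is $\bw'+g^i\otimes\bu_i$, where $\bw'=\bw+\sum_{j\neq i}g^j\otimes\bu_j$ is a known uniform codeword. The answers of $\cI\setminus\{i\}$ are known because $g^i$ vanishes there. So this term equals $\lambda(g^i,\cP\cup\{i\})$.
\end{proof}

The following quantity measures how far the scheme is from optimal:
\begin{equation}\label{eq:eps}
\epsilon=(M-s)D+kN\delta-N\ell.
\end{equation}
When it is small, the interference at any $s$ servers nearly determines the interference at the others.

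\begin{lemma}\label{lem:align}
For every set $\cS$ of $s$ servers and every $n\notin\cS$,
\begin{equation}
H(A_n\mid A_{\cS},S[\theta])\leq\epsilon.
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:lines} with $|\cP|=T-1$ and \eqref{eq:leakT}, every set $\cS'$ of $s$ servers satisfies $I(S[\theta];A_{\cS'})\leq k\delta$. Let $\cR'$ be a set of $M-s$ other servers. By \eqref{eq:dec},
\begin{equation}\label{eq:arc}
\ell\leq I(S[\theta];A_{\cS'},A_{\cR'})\leq k\delta+\sum_{j\in\cR'}d_j-H(A_{\cR'}\mid A_{\cS'},S[\theta]).
\end{equation}
Place the servers on a circle so that $\cS$ is an arc, followed by an arc $\cR$ of $M-s$ servers that contains $n$. Add \eqref{eq:arc} over the $N$ rotations of $(\cS,\cR)$. Each $d_j$ is counted $M-s$ times. Dropping all but one of the conditional entropies gives $H(A_{\cR}\mid A_{\cS},S[\theta])\leq\epsilon$.
\end{proof}

In particular $\epsilon\geq0$, that is,
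\begin{equation}\label{eq:parta}
\frac{N\ell}{D}\leq M-s+\frac{kN}{K}.
\end{equation}

Lemma \ref{lem:align} also applies to virtual answers. Let $\Delta\in\cC\otimes\F^r$ be a codeword with symbols $\Delta_j\in\F^r$. The database $(\bw_j+\bu(\Delta_j))_{j\in[N]}$ has the same joint distribution with $(\theta,Q)$ as $S$ does. Since further conditioning reduces entropy, for $|\cS|=s$ and $n\notin\cS$ we have
\begin{equation}\label{eq:rule}
H\Big(\phi_n(\Delta_n)\ \Big|\ (\phi_j(\Delta_j))_{j\in\cS},\ (\bu(\Delta_j)[\theta])_{j\in[N]}\Big)\leq\epsilon.
\end{equation}
The main step uses \eqref{eq:rule} six times to extend \eqref{eq:leakT} to $T+1$ servers.

\begin{lemma}\label{lem:amp}
Suppose that $\cC$ is not a GRS code, $T\geq2$ and $N>k+T$. Then for every $\gamma\in\F^N$ and every set $\cV$ of $T+1$ servers,
\begin{equation}
\lambda(\gamma,\cV)\leq6\epsilon+27\delta.
\end{equation}
\end{lemma}
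\begin{proof}
By Lemma \ref{lem:cauchy}, there are servers $a,b,c\in\cV$, a set $\cI$ disjoint from $\cV$, and three servers of $\cI$, which we label $1,2,3$, such that the vectors
\begin{equation}
h^i=(1/g^i_a,\ 1/g^i_b,\ 1/g^i_c),\qquad i=1,2,3,
\end{equation}
are linearly independent. Let $\cP=\cV\setminus\{a,b,c\}$, so that $|\cP|=T-2$.

Take $r=3$ and index the coordinates of $\F^3$ by $a,b,c$, with unit vectors $e_a,e_b,e_c$. Define
\begin{equation}
V_0=\{v\in\F^3:v_a+v_b+v_c=0\},\qquad\Theta_0=(\bu(v)[\theta])_{v\in V_0}.
\end{equation}
Since $e_a\notin V_0$, the block $\bu_a[\theta]$ is independent of $\Theta_0$. Call a virtual answer $\phi_n(v)$ \emph{admissible} if $n\in\cP$, or if $n\in\{a,b,c\}$ and $v_n=0$. The answers $\phi_n(\gamma_ne_a)$ with $n\in\cV\setminus\{a\}$ are admissible. We will show that the remaining one,
\begin{equation}
F=\phi_a(\gamma_ae_a),
\end{equation}
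is nearly determined by $\Theta_0$ and admissible answers.

\emph{The codewords.} Write $\gamma_ae_a=v'+v''$, where $v'=\gamma_a(e_a-e_b)$ and $v''=\gamma_ae_b$. Let
\begin{equation}
\Delta'=g^1\otimes(v'/g^1_a),\qquad\Delta''=g^2\otimes(v''/g^2_a),
\end{equation}
so that $\Delta'_a=v'$ and $\Delta''_a=v''$. Define $z\in\F^3$ by $z\star h^1=v'/g^1_a$. Since $v'\in V_0$, the vector $z$ is orthogonal to $h^1$. Expand $z$ in the basis dual to $h^1,h^2,h^3$. This gives $z=z^{(2)}+z^{(3)}$, where $z^{(i)}$ is orthogonal to both $h^1$ and $h^i$. Let
\begin{equation}
\Gamma^{(i)}=g^1\otimes(z^{(i)}\star h^1)-g^i\otimes(z^{(i)}\star h^i),\qquad i=2,3.
\end{equation}
These two codewords have the following properties.
\begin{itemize}
\item All their symbols lie in $V_0$, by the orthogonality relations. So do all symbols of $\Delta'$.
\item For $n\in\{a,b,c\}$, the $n^{th}$ coordinate of $\Gamma^{(i)}_n$ is $z^{(i)}_n-z^{(i)}_n=0$. So the answers of $\cV$ on $\Gamma^{(2)}$ and on $\Gamma^{(2)}+\Gamma^{(3)}$ are admissible.
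\item $\Gamma^{(i)}$ vanishes on $\cI\setminus\{1,i\}$, and $\Gamma^{(2)}_1+\Gamma^{(3)}_1=z\star h^1=\Delta'_1$.
\end{itemize}

\emph{Six deductions.} We apply \eqref{eq:rule} as follows. Each set $\cS$ has $s$ elements.
\[
\begin{array}{c|c|c|c}
\hline
\text{Row}&\text{Codeword}&\cS&\text{Answer deduced}\\\hline
1&\Gamma^{(2)}&(\cI\setminus\{1,2\})\cup\cV&\phi_2(\Gamma^{(2)}_2)\\
2&\Gamma^{(2)}+\Gamma^{(3)}&(\cI\setminus\{1,3\})\cup\cV&\phi_1(\Delta'_1)\\
3&\Delta'&\cI\cup\{c\}\cup\cP&\phi_a(v')\\\hline
4&\Delta'&(\cI\setminus\{1\})\cup\{a,c\}\cup\cP&\phi_1(\Delta'_1)\\
5&\Delta''&(\cI\setminus\{2\})\cup\{a,c\}\cup\cP&\phi_2(\Delta''_2)\\
6&\Delta'+\Delta''&\cI\cup\{c\}\cup\cP&F\\\hline
\end{array}
\]
Let $\Phi$ consist of the admissible answers on the five codewords in this table, together with $\phi_n(\gamma_ne_a)$ for $n\in\cV\setminus\{a\}$. It has at most six answers from each server. For each $n\in\{a,b,c\}$, the vector $\bu_n$ enters only answers of the $T$ servers in $\cV\setminus\{n\}$. By Lemma \ref{lem:priv},
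\begin{equation}\label{eq:phi}
I(\Theta;\Phi)\leq18\delta.
\end{equation}

In Rows 1--3, the blocks required by \eqref{eq:rule} are contained in $\Theta_0$. Every required answer is in $\Phi$, or has the form $\phi_j(0)$, or was deduced in the preceding row. The chain rule gives
\begin{equation}\label{eq:first}
H(\phi_a(v')\mid\Phi,\Theta_0)\leq3\epsilon.
\end{equation}

For Rows 4--6, let $\Psi$ consist of $\phi_a(v')$, $\phi_a(v'')$, and the answers of $\{c\}\cup\cP$ on $\Delta'$, $\Delta''$ and $\Delta'+\Delta''$. Rows 4 and 5 require only $\Psi$, $\Theta$ and answers $\phi_j(0)$. Row 6 also requires the two answers just deduced. Hence $H(F\mid\Psi,\Theta)\leq3\epsilon$. The list $(\Psi,F)$ has three answers from each of the $T$ servers in $\{a,c\}\cup\cP$, and no others. Lemma \ref{lem:priv} therefore lets us remove $\Theta$:
\begin{equation}\label{eq:second}
H(F\mid\Psi)\leq H(F\mid\Psi,\Theta)+I(\Theta;\Psi,F)\leq3\epsilon+9\delta.
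\end{equation}
Since $v'_c=v''_c=v''_a=0$, every member of $\Psi$ other than $\phi_a(v')$ is in $\Phi$. Combining \eqref{eq:first} and \eqref{eq:second},
\begin{equation}\label{eq:F}
H(F\mid\Phi,\Theta_0)\leq6\epsilon+9\delta.
\end{equation}

\emph{The leakage.} The list $(\Phi,F)$ contains $\phi_n(\gamma_ne_a)$ for every $n\in\cV$, and $\bu_a[\theta]$ is independent of $\Theta_0$. Therefore
\[
\lambda(\gamma,\cV)\leq I(\bu_a[\theta];\Phi,F\mid\Theta_0)\leq I(\Theta;\Phi)+H(F\mid\Phi,\Theta_0).
\]
The lemma follows from \eqref{eq:phi} and \eqref{eq:F}.
\end{proof}

Now assume the hypotheses of part (b). Let $\cR$ be the $M-s-1$ servers with the smallest $d_n$, and let $\cS^+$ be any $s+1$ other servers. Lemma \ref{lem:lines} with $|\cP|=T$ and Lemma \ref{lem:amp} give $I(S[\theta];A_{\cS^+})\leq k(6\epsilon+27\delta)$. By \eqref{eq:dec},
\begin{equation}
\ell\leq I(S[\theta];A_{\cS^+})+H(A_{\cR})\leq k(6\epsilon+27\delta)+\frac{M-s-1}{N}D.
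\end{equation}
Multiply by $N$ and substitute $N\ell=(M-s)D+kN\delta-\epsilon$. We obtain $D\leq(6kN+1)\epsilon+26kN\delta$, so $\epsilon\geq D/(6kN+1)-5\delta$. By \eqref{eq:eps},
\begin{equation}\label{eq:partb}
\frac{N\ell}{D}\leq M-s-\frac{1}{6kN+1}+\frac{kN+5}{K}.
\end{equation}
For $U=B=0$ the rate is $\ell/D$, so \eqref{eq:parta} and \eqref{eq:partb} prove the theorem in this case.

\subsection{Arbitrary $U$, $B$}\label{sec:UB}
Property \eqref{eq:dec} holds by a standard argument (see, e.g., \cite{HFLH}). Fix $(\theta,Q)$, and suppose that two values of the storage with different $W_\theta$ give the same honest answers on $\mathcal N$. Split the other servers into $\mathcal U,\mathcal B_1,\mathcal B_2$, of sizes $U,B,B$. Let $\mathcal U$ be silent, let $\mathcal B_1$ answer according to the first value, and let $\mathcal B_2$ answer according to the second. These responses are consistent with both values, which contradicts correctness.

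Thus \eqref{eq:parta} and \eqref{eq:partb} hold for all $U,B$. The maximum in \eqref{eq:rate} is at least the average over $\mathcal U$, which is $(N-U)D/N$. Hence $R\leq\frac{1}{N-U}\cdot\frac{N\ell}{D}$, and Theorem \ref{thm:main} follows.\hfill$\square$

\section{Linear Schemes with Random MDS Storage}\label{sec:random}
The square $\cC\star\cC$ of a GRS code has dimension at most $2k-1$. In contrast, the square of a random code tends to fill the whole space \cite{CCMZ}. For $N\leq k(k+1)/2$, a uniformly random $k\times N$ matrix generates an MDS code with $\cC\star\cC=\F^N$, with probability tending to $1$ as $q\to\infty$. Indeed, each of these two properties holds outside the zero set of a nonzero polynomial in the entries. For the second property, $N$ distinct columns of the forms $e_i$ and $e_i+e_j$, $i<j$, show that such a polynomial exists.

\begin{theorem}\label{thm:random}
Let $U=B=0$ and $\cC\star\cC=\F^N$. Define $\kappa>1$ by $\kappa(\kappa-1)=(N-T+1)/T$. Every linear scheme, with any message size, has rate
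\begin{equation}
R\leq1-\frac1\kappa+\frac{k}{K}\binom NT.
\end{equation}
\end{theorem}

For example, let $T=N/3$ and $k=\lceil\sqrt{2N}\rceil$, and let $K\to\infty$ and then $N\to\infty$. With GRS storage the capacity tends to $2/3$, and a linear scheme achieves it. With random MDS storage over a sufficiently large field we have $\kappa\to2$, so linear schemes cannot exceed $1/2$ in the limit.

For the proof, let $\mathbb A=\bigoplus_{n\in[N]}\mathbb A_n$ be a direct sum of finite-dimensional spaces over $\F$. For $x\in\mathbb A$ and $g\in\F^N$ write $x\star g=(g_nx_n)_{n\in[N]}$. For a subspace $\cJ\subset\mathbb A$, let $\cJ_{\cT}$ be its projection on the summands in $\cT$. The first half of the next proof adapts the proof of Pl\"unnecke's inequality by Petridis \cite{Petridis}. Lecouvey \cite{Lecouvey} gave versions of that argument for dimensions.

\begin{lemma}\label{lem:pl}
Suppose that $\cC\star\cC=\F^N$. Let $\cJ\subset\cE_0\subset\mathbb A$ be subspaces with $(\cE_0)_{\cT}=\cJ_{\cT}$ for all $|\cT|=T$. Then $\dim(\cE_0\star\cC)\leq\kappa\dim(\cJ\star\cC)$.
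\end{lemma}
\begin{proof}
Choose a subspace $\cY\subset\cJ$ that maximizes $\kappa\dim\cY-\dim(\cY\star\cC)$. Put $\beta_1=\dim(\cY\star\cC)$ and $\beta_2=\dim(\cJ\star\cC)-\beta_1$. Comparing $\cY$ with its subspaces $\cY'$ and with $\cJ$ gives
\begin{align}
\beta_1-\dim(\cY'\star\cC)&\leq\kappa(\dim\cY-\dim\cY'),\label{eq:down}\\
\kappa(\dim\cJ-\dim\cY)&\leq\beta_2.\label{eq:up}
\end{align}

Let $g^1,\dots,g^k$ be a basis of $\cC$. Define $\cZ^i=\sum_{j\leq i}\cY\star g^j$ and $\cY^i=\{y\in\cY:y\star g^i\in\cZ^{i-1}\}$. Then $\dim\cZ^i-\dim\cZ^{i-1}=\dim\cY-\dim\cY^i$. Multiplication by $g^i$ maps $\cY\star\cC$ onto $(\cZ^i\star\cC)/(\cZ^{i-1}\star\cC)$, and the kernel contains $\cY^i\star\cC$. By \eqref{eq:down},
\[
\dim(\cZ^i\star\cC)-\dim(\cZ^{i-1}\star\cC)\leq\kappa(\dim\cZ^i-\dim\cZ^{i-1}).
\]
Summing over $i$ shows that $\mathbb H=\cY\star\cC\star\cC$ has dimension at most $\kappa\beta_1$.

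Since $\cC\star\cC=\F^N$, the space $\mathbb H$ is the direct sum of the projections of $\cY$ on the $\mathbb A_n$. So $\mathbb A/\mathbb H$ is again a direct sum over the servers. We denote images in it by bars. The space $\mathbb H$ contains $\cY$ and $\cY\star\cC$. Together with \eqref{eq:up}, this gives
\begin{equation}\label{eq:bar}
\dim\bar\cJ\leq\beta_2/\kappa,\qquad\dim(\bar\cJ\star\cC)\leq\beta_2.
\end{equation}

For $|\cP|=T-1$ and $n\notin\cP$, let $\mathbb L_n=\{x_n:x\in\bar\cJ,\ x_{\cP}=0\}$. Its dimension is $\dim\bar\cJ_{\cP\cup\{n\}}-\dim\bar\cJ_{\cP}$. By submodularity, the average dimension of a projection of $\bar\cJ$ on $t$ servers is concave in $t$. Hence the average of $\dim\mathbb L_n$ over $(\cP,n)$ is at most $(\dim\bar\cJ)/T$. We can therefore fix $\cP$ with
\begin{equation}\label{eq:L}
\sum_{n\notin\cP}\dim\mathbb L_n\leq\frac{N-T+1}{T}\dim\bar\cJ\leq(\kappa-1)\beta_2.
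\end{equation}

Let $e\in\bar\cE_0$, and choose $x\in\bar\cJ$ that agrees with $e$ on $\cP$. For each $n\notin\cP$, some $x'\in\bar\cJ$ agrees with $e$ on $\cP\cup\{n\}$, so $(e-x)_n=(x'-x)_n\in\mathbb L_n$. Thus $\bar\cE_0\subset\bar\cJ+\bigoplus_n\mathbb L_n$. The last summand is closed under multiplication by $\cC$. By \eqref{eq:bar} and \eqref{eq:L},
\[
\dim(\cE_0\star\cC)\leq\dim\mathbb H+\beta_2+(\kappa-1)\beta_2\leq\kappa(\beta_1+\beta_2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
Fix $(\theta,Q)$ and let $\mathbb A_n=f_n(\G)$. Averaging over $(\theta,Q)$, we have $\mathbb E\dim\mathbb A=D$. Let $\cE$ be the image of the map $\bu\mapsto(f_n(\bu))_{n\in[N]}$, and let $\cJ$ be the image of $\{\bu:\bu[\theta]=0\}$. The answers are uniform on $\cE\star\cC$. Given $S[\theta]$, they are uniform on a coset of $\cJ\star\cC$. Therefore
\begin{equation}
\ell\leq\mathbb E\big[\dim(\cE\star\cC)-\dim(\cJ\star\cC)\big].
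\end{equation}
Let $\cE_0=\{e\in\cE:e_{\cT}\in\cJ_{\cT}\text{ for all }|\cT|=T\}$. Its codimension in $\cE$ is at most $\sum_{\cT}(\dim\cE_{\cT}-\dim\cJ_{\cT})$. The expectation of each term is $\lambda((1,\dots,1),\cT)$, which is at most $\delta$ by \eqref{eq:leakT}. So replacing $\cE$ with $\cE_0$ lowers $\mathbb E\dim(\cE\star\cC)$ by at most $k\binom NT\delta$. By Lemma \ref{lem:pl},
\[
\dim(\cE_0\star\cC)-\dim(\cJ\star\cC)\leq(1-1/\kappa)\dim(\cE_0\star\cC)\leq(1-1/\kappa)\dim\mathbb A.
\]
Hence $\ell\leq(1-1/\kappa)D+k\binom NTD/K$, as claimed.
\end{proof}

\section{Conclusion}
With colluding servers, the asymptotic capacity of PIR depends on the storage code and not only on its parameters. For $T\geq2$ and $N>K_c+X+T$, the rate of Jia and Jafar is the asymptotic capacity with GRS storage, and no scheme can approach it with any other linear MDS code. We have not determined the exact capacity of a non-GRS code in this range. For the hexacode with $T=2$, it lies between $1/5$ \cite{ZG} and $1/3-1/654$. We also leave open whether Theorem \ref{thm:random} holds for nonlinear schemes, and which MDS array codes or nonlinear storage codes achieve $R^*$.

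\end{document}
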